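# Logarithmic edge-width and flexibility for list coloring graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the main coloring theorem of Postle and Thomas for graphs on a surface of Euler genus $g$ in two directions. First, we replace its linear bound on the length of a non-contractible cycle by an optimal logarithmic bound. Consequently, edge-width $\Omega(\log g)$ suffices for their theorems on precolored vertices, crossings and short cycles at constant pairwise distance. Second, we show that $O(g+|X|+1)$ extensions of a precoloring of a set $X$ together realize every vertex–color pair that any extension realizes. This bound is also optimal. For planar graphs, and for graphs of edge-width $\Omega(\log g)$, an absolute constant number of colorings realizes all pairs. In particular, planar graphs are weighted flexible with lists of size five, and planar graphs of girth at least five are weighted flexible with lists of size three. This solves two problems of Dvořák, Norin and Postle, together with their locally planar versions.

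## 1. Introduction

Graphs are finite and simple unless called multigraphs, and logarithms are to base 2. Surfaces have no boundary, except in Theorem A. The *edge-width* $\operatorname{ew}(G)$ of an embedded graph is the length of a shortest non-contractible cycle, or $\infty$ if there is none.

A list assignment $L$ for $G$ has *type 345* if one of the following holds:

- all lists have size 5;
- all lists have size 4 and $G$ is triangle-free;
- all lists have size 3 and $G$ has girth at least five.

Postle and Thomas [PT] also allow larger lists. This makes no difference when extending a given precoloring, since lists can be shrunk.

A *precoloring* of $S\subseteq V(G)$ is a map $\psi$ on $S$ with $\psi(v)\in L(v)$ for all $v\in S$. A *pair* is a pair $(v,c)$ with $c\in L(v)$, which we identify with a precoloring of $\{v\}$. A *witness* for $S$ is a subgraph $H\subseteq G$ with $S\subseteq V(H)$ such that every precoloring of $S$ that extends to an $L$-coloring of $H$ also extends to an $L$-coloring of $G$. A witness for the empty set may be the null graph.

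### 1.1 Previous results

The main coloring theorem of Postle and Thomas [PT, Theorem 3.8] produces small witnesses and describes their structure. We use the following consequence of it.

**Theorem 1.1** ([PT, Theorem 3.17]). *There is an absolute integer $\gamma\ge1$ such that, if $G$ is embedded in a surface of Euler genus $g$ and $L$ has type 345, then every $S\subseteq V(G)$ has a witness with at most $\gamma(|S|+g)$ vertices.*

**Distant precolored vertices.** Dvořák, Lidický, Mohar and Postle [DLMP] proved that in a planar graph with lists of size five, every precoloring of vertices at sufficiently large constant pairwise distance extends. Postle and Thomas [PT, Theorem 1.5] proved this for type 345 assignments on surfaces, assuming edge-width $\Omega(g)$. Postle's thesis [P1] has a version for lists of size five with edge-width $\Omega(\log g)$, but it requires distance $\Omega(\log g)$.

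**Arbitrary precolored sets.** Without a distance condition, one can only hope to respect a fraction of a precoloring. Dvořák, Norin and Postle [DNP] call $(G,L)$ *$\varepsilon$-flexible* if every precoloring agrees with some $L$-coloring on at least an $\varepsilon$-fraction of its domain. They call it *weighted $\varepsilon$-flexible* if, for every nonnegative weighting of the pairs, some $L$-coloring collects at least an $\varepsilon$-fraction of the total weight.

They proved that planar graphs are flexible with lists of size six and weighted flexible with lists of size seven, and that lists of size four suffice at girth five. Their Problems 3 and 4 ask whether size five suffices in general and size three suffices at girth five, even without weights. They ask the same questions for locally planar graphs. To our knowledge these problems have remained open.

Dvořák, Masařík, Musílek and Pangrác [DMMP1, DMMP2] proved weighted flexibility for triangle-free planar graphs with lists of size four, and for planar graphs of girth at least six with lists of size three. With lists of size eight, eight colorings of a planar graph realize all pairs [CCZ1, CS]. Cambie, Cames van Batenburg and Zhu [CCZ2] recently showed that four colorings do so for triangle-free planar graphs with lists of size four.

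### 1.2 New results

Our first theorem uses the terminology of [PT]. A *canvas* $(G,\mathcal R,\Sigma,L)$ consists of a graph embedded in a surface with boundary, a list assignment, and a set of disjoint *rings* (vertices, edges or cycles), one on each boundary component. The surface $\widehat\Sigma$ is obtained by capping the boundary components with disks. *Good families* of canvases are defined in [PT, Definition 8.3]. They include the three families corresponding to type 345.

**Theorem A.** *For every good family $\mathcal C$ there are $\kappa,a,\epsilon>0$ with the following property. Let $(G,\mathcal R,\Sigma,L)\in\mathcal C$. Let $g$ be the Euler genus of $\Sigma$, let $R$ be the number of ring vertices, and let $M$ be the largest number of vertices in a ring.*

*Then $G$ has a subgraph $G'$ that contains all rings and has at most $\kappa(g+R)$ vertices, such that every $L$-coloring of the rings that extends to $G'$ has at least $2^{\epsilon(|V(G)|-a(g+R))}$ extensions to $G$. Moreover, either*

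*(a) two distinct rings $C_1,C_2$ are at distance at most $\kappa(|V(C_1)|+|V(C_2)|)$ in $G'$,*

*or every component $G''$ of $G'$ satisfies one of the following:*

*(b) $G''$ has a cycle that is non-contractible in $\widehat\Sigma$ and has length at most $\kappa(\log(g+2)+M)$, where the term $M$ is omitted if $G''$ has no ring vertex;*

*(c) $G''$ contains exactly one ring $C$, lies in a disk in $\widehat\Sigma$, and has all its vertices within distance $\kappa\log|V(C)|$ of $C$.*

In [PT, Theorem 3.8], the bound in (b) for components containing a ring is $\kappa(g+M)$. The new bound is optimal up to the constant.

The next two theorems are our principal results.

**Theorem B.** *There is an absolute constant $K$ with the following property. Let $G$ be embedded in a surface of Euler genus $g$, let $L$ have type 345, and let $\psi$ be a precoloring of $X\subseteq V(G)$. Then there is a set $\Phi$ of at most $K(g+|X|+1)$ $L$-colorings of $G$ extending $\psi$ such that, whenever some $L$-coloring extending $\psi$ gives a vertex $v$ the color $c$, some member of $\Phi$ does too.*

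The linear dependence on each of $g$ and $|X|$ is necessary (Section 6).

**Theorem C.** *There are absolute constants $c_0,D,N$ and $\varepsilon_1,\varepsilon_2,\ldots>0$ with the following property. Let $G$ be embedded in a surface of Euler genus $g$ with $\operatorname{ew}(G)\ge c_0\log(g+2)$, and let $L$ have type 345.*

*(i) Every $S\subseteq V(G)$ has a witness with at most $2\gamma|S|$ vertices.*

*(ii) The pairs can be partitioned into at most $N$ classes so that the following holds. A precoloring $\psi$ extends to $G$ provided that $(u,\psi(u))$ and $(v,\psi(v))$ lie in the same class for all precolored vertices $u,v$ at distance less than $D$.*

*(iii) There are at most $N$ $L$-colorings of $G$ that together give every vertex every color in its list.*

*(iv) For every $k$ there is a random $L$-coloring of $G$ that extends each extendable precoloring of at most $k$ vertices with probability at least $\varepsilon_k$.*

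Part (ii) improves [PT, Theorem 1.5] in two ways: the edge-width is logarithmic, and precolored vertices may be close together. Choosing one of the colorings in (iii) uniformly at random gives the following.

**Corollary D.** *Every planar graph with lists of size five, and every planar graph of girth at least five with lists of size three, is weighted $1/N$-flexible. The same holds for every type 345 assignment of a graph with edge-width at least $c_0\log(g+2)$.*

We have not optimized the constants, which are very large. For triangle-free planar graphs, [CCZ2] gives the optimal constant in (iii).

### 1.3 Inputs and method

The only coloring results we assume are Theorem 1.1, the structure theorem [PT, Theorem 8.10] quoted in Section 2, and the following special case of [PT, Theorem 2.14], which comes from Thomassen's work. The first two rest in turn on [P1, P2].

**Theorem 1.2.** *In a planar graph with a type 345 assignment, every precoloring of one vertex extends.*

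Theorem A follows from [PT, Theorem 8.10] and a short topological lemma. Theorems B and C use an exchange argument. We sort precolorings into boundedly many types, according to the constraints they impose on certain small vertex sets. Given many precolorings of one type, a witness of linear size must contain a small region that belongs to just one of them. Another precoloring of the same type imposes the same constraint on the boundary of that region. The first precoloring is therefore redundant, and we can apply induction.

## 2. Short non-contractible cycles

Let $H$ be embedded in a surface $\Sigma$ of Euler genus $g$. Take a regular neighborhood of $H$ and cap each of its boundary circles with a disk. The Euler genus $h(H)$ of the resulting surface, summed over components, is the *combinatorial genus* of $H$. It is standard that $h(H)\le g$, that $H$ embeds in a surface of Euler genus $h(H)$, and that

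$$|E(H)|\le 3\bigl(|V(H)|+h(H)\bigr). \tag{1}$$

Write $\mu(F)$ for the cycle rank of a graph $F$, that is, $|E(F)|-|V(F)|$ plus the number of components.

**Lemma 2.1.** *$H$ has a spanning subgraph $F$ with $\mu(F)=h(H)$ in which every cycle is non-contractible in $\Sigma$.*

*Proof.* We may assume that $H$ is connected. Let $\Pi$ be its regular neighborhood and $\Sigma_H$ the capped surface, in which $H$ is cellularly embedded. While there are at least two faces, delete an edge incident with two different faces. The embedding stays cellular, and we end with a connected spanning subgraph $F$ with one face. Euler's formula gives $\mu(F)=h(H)$.

Since $F$ has only one face, no cycle of $F$ separates $\Sigma_H$. Capping does not change the number of components of the complement of such a cycle, so the cycle does not separate $\Pi$ either. A contractible cycle in $\Sigma$ bounds a disk and hence separates each of its neighborhoods. Thus no cycle of $F$ is contractible. ∎

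We use the Moore bound in the following form.

**Lemma 2.2.** *Let $\Delta\ge2$. A multigraph with $m\ge1$ vertices and minimum degree at least $\Delta+1$ has a cycle of length at most $2\log_\Delta m+2$.*

*Proof.* Loops and parallel edges give cycles of length at most two, so assume there are none. Let $j=\lfloor\log_\Delta m\rfloor+1$. There are at least $\Delta^j>m$ non-backtracking walks of length $j$ from a fixed vertex. Two of them have the same end, and their union contains a cycle. ∎

The next lemma combines Lemma 2.1 with a standard girth estimate; compare [BS].

**Lemma 2.3.** *Let $t$ be a positive integer and $h=h(H)$. If $1\le |V(H)|\le th$, then $H$ has a non-contractible cycle of length at most $2t\log(2th)$.*

*Proof.* Take $F$ from Lemma 2.1. Let $F'$ be a minimal non-null subgraph of $F$ with $|V(F')|\le t\mu(F')$. By minimality, $F'$ is connected and has minimum degree at least two. If $F'$ is a cycle, its length is at most $t$.

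Otherwise $F'$ is a subdivision of a multigraph of minimum degree at least three. Each edge of this multigraph is subdivided fewer than $t$ times. Indeed, deleting the subdividing vertices of one edge lowers $\mu$ by at most one, so $t$ or more such vertices would contradict minimality. By Lemma 2.2, $F'$ has a cycle of length at most $t(2\log(th)+2)$. ∎

**Proof of Theorem A.** Theorem 8.10 of [PT] gives all assertions of Theorem A with some constant $\kappa_0$, except that (b) is replaced by three alternatives:

1. $G''$ contains no ring and has a cycle, non-contractible in $\widehat\Sigma$, of length at most $\kappa_0(\log g+1)$.
2. $G''$ contains a unique ring $C$ and has such a cycle of length at most $\kappa_0|V(C)|$.
3. $|V(G'')|\le\kappa_0(h+R')$ and $0<R'<h$, where $h=h(G'')$ and $R'$ is the number of ring vertices in $G''$.

The first two imply (b) when $\kappa$ is large enough. In the third, apply Lemma 2.3 in $\widehat\Sigma$ with $t=\lceil2\kappa_0\rceil$. It gives a non-contractible cycle of length at most $2t\log(2tg)$, so (b) holds again. ∎

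**Consequences.** The proofs of [PT, Theorems 3.18–3.20] use their edge-width hypothesis only to exclude outcome (b), with $M\le16$. These are the theorems on distant precolored rings, distant short cycles and distant crossings. They therefore hold with edge-width $\Omega(\log(g+2))$ in place of $\Omega(g)$, still at constant distance.

**Sharpness.** The logarithmic term in (b) is necessary because there are non-5-colorable graphs of girth $\Omega(\log g)$, as noted in [PT]. For the term $M$, take a ring of even length $M\ge4$ bounding a Möbius band, and join two opposite vertices by an edge across the band. Give all vertices the same list of size five. Then $G'$ must contain this edge, and its non-contractible cycles in $\widehat\Sigma$ have length $M/2+1$.

From now on, fix $c_0\ge1$ such that

$$c_0\log(g+2)>4\gamma\log\bigl(4\gamma(g+1)\bigr)\qquad\text{for all }g\ge0. \tag{2}$$

**Proof of Theorem C(i).** Let $H$ be a witness for $S$ with as few vertices as possible, and let $h=h(H)$. A witness for $S$ in $H$ is also a witness in $G$. Hence Theorem 1.1, applied to $H$ in a surface of Euler genus $h$, gives $|V(H)|\le\gamma(|S|+h)$.

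If $|V(H)|>2\gamma|S|$, then $h>|S|$ and $1\le|V(H)|\le2\gamma h$. Lemma 2.3 then gives a non-contractible cycle of length at most $4\gamma\log(4\gamma g)$, contrary to (2). ∎

A *$(\le s)$-subdivision* of a graph $J$ is obtained by replacing its edges with internally disjoint paths of length at most $s$.

**Lemma 2.4.** *For every positive integer $s$ there is an integer $b$ with the following property. If $G$ is embedded in a surface of Euler genus $g$ with $\operatorname{ew}(G)\ge\log(g+2)$, and $G$ contains a $(\le s)$-subdivision of a graph $J$, then $|E(J)|\le b|V(J)|$.*

*Proof.* Put $\Delta=2^{4s}$, $b=3(\Delta+2)$ and $m=|V(J)|$. The graph $J$ inherits an embedding from $G$. Suppose $|E(J)|>bm$. By (1), $h(J)>(\Delta+1)m$, and in particular $m\le g$.

The subgraph of $J$ given by Lemma 2.1 has more than $(\Delta+1)m$ edges, so it has a subgraph of minimum degree at least $\Delta+1$. Since $J$ is simple, $m>\Delta$. By Lemma 2.2, $J$ has a non-contractible cycle of length at most

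$$2\log_\Delta m+2\le4\log_\Delta m\le(\log g)/s.$$

The corresponding cycle of $G$ has length at most $\log g$, a contradiction. ∎

## 3. A vertex order

Given a linear order on $V(G)$, we identify the vertices with $1,\dots,n$. Let $Z$ be an initial segment of the order, possibly empty. For $v\notin Z$, let $W_r(v)$ be the set of vertices $u$ for which there is a walk from $v$ to $u$ of length at most $r$ on which every vertex other than $u$ is greater than $u$ and lies outside $Z$. Such a walk can be shortened to a path with the same property. Note that $v\in W_r(v)$.

For $Z=\emptyset$ these are the weakly reachable sets of Kierstead and Yang [KY]. The next lemma adapts arguments from [KY, D, GKRSS] to allow the exceptional set $Z$.

**Lemma 3.1.** *For all positive integers $b,r$ there is an integer $p$ with the following property. Let $z\ge0$ be an integer. Suppose that $|E(J)|\le b(|V(J)|+z)$ whenever $G$ contains a $(\le2r)$-subdivision of a graph $J$. Then there are an order of $V(G)$ and an initial segment $Z$ with $|Z|\le z$ such that $|W_r(v)|\le p$ for all $v\notin Z$.*

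*Moreover, there is a labeling $\lambda:V(G)\setminus Z\to\{1,\dots,p\}$ that is injective on $W_{\lfloor r/2\rfloor}(v)\setminus Z$ for every $v\notin Z$.*

*Proof.* For $v\in R\subseteq V(G)$, an *$R$-fan at $v$* is a set of paths of length at most $r$ from $v$ to $R\setminus\{v\}$ that have their interiors outside $R$ and pairwise share only $v$. Put $f=b(4b+1)(4br+2)$.

*Claim. If $|R|>z$, then some $v\in R$ has no $R$-fan with more than $f$ paths.*

Suppose that every $v\in R$ has an $R$-fan with $f+1$ paths. Choose a maximal family $\mathcal Q$ of paths of length between $1$ and $2r$ such that their ends lie in $R$, their interiors are pairwise disjoint and avoid $R$, and no two have the same pair of ends. These paths form a subdivision of a graph $J$ on $R$, so $|\mathcal Q|\le2b|R|$. By Turán's theorem, $J$ has an independent set $I$ with $|I|\ge|R|/(4b+1)$. Let $R'$ consist of $R$ and the vertices of the paths in $\mathcal Q$. Then $|R'|\le(4br+1)|R|$.

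For each $v\in I$, truncate every path of its fan at its first vertex in $R'\setminus\{v\}$. No truncated path ends in $I$, and truncated paths from distinct vertices of $I$ share no interior vertex. In either case we could otherwise add to $\mathcal Q$ a path joining two vertices of $I$. So the truncated paths form a subdivision of a simple graph on $R'$ with $(f+1)|I|$ edges. Hence

$$\frac{(f+1)|R|}{4b+1}\le b(|R'|+z)\le b(4br+2)|R|.$$

This contradicts the choice of $f$ and proves the claim.

Start with $R=V(G)$. While $|R|>z$, take a vertex given by the claim, place it last among the vertices of $R$, and remove it from $R$. Let $Z$ be the final set $R$, ordered arbitrarily. Then for every $w\notin Z$, each $\{1,\dots,w\}$-fan at $w$ has at most $f$ paths.

For $v\notin Z$, let $B(v)$ be the set of vertices $u<v$ joined to $v$ by a path of length at most $r$ whose interior vertices exceed $v$. We show that $|B(v)|\le f^r$. Assume $B(v)\neq\emptyset$. Run breadth-first search from $v$ without continuing from vertices smaller than $v$, and keep only the paths leading to $B(v)$. This gives a tree rooted at $v$ of depth at most $r$. Its leaves are the vertices of $B(v)$, and its other vertices are at least $v$.

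Let $w$ be a non-leaf of this tree. Descend from $w$ through each child until first reaching a vertex smaller than $w$. The resulting paths form a $\{1,\dots,w\}$-fan at $w$. So $w$ has at most $f$ children, and $|B(v)|\le f^r$.

Now let $u\in W_r(v)$, and consider the successive record minima $v=v_0>v_1>\dots>v_j=u$ along a path certifying this. We have $j\le r$, and for each $i<j$ we have $v_i\notin Z$ and $v_{i+1}\in B(v_i)$. Therefore

$$|W_r(v)|\le p:=\sum_{j=0}^r f^{rj}.$$

Finally, label the vertices outside $Z$ in increasing order, giving $y$ a label not used on $W_r(y)\setminus(Z\cup\{y\})$. If $x<y$ both lie in $W_{\lfloor r/2\rfloor}(v)\setminus Z$, then the walk from $y$ through $v$ to $x$ shows that $x\in W_r(y)$. Hence $\lambda(x)\ne\lambda(y)$. ∎

## 4. Twins and private regions

In this section we fix a graph $G$ with lists of size at most five, a vertex order with an initial segment $Z$, a positive integer $d$, and a set $\Omega$ of $L$-colorings of $G$.

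A *request* is a precoloring $\alpha$ that has a nonempty domain $A_\alpha\subseteq V(G)\setminus Z$ and extends to a member of $\Omega$. Let $\Omega(\alpha)$ be the set of members of $\Omega$ extending $\alpha$, and let $\Omega(\alpha)|_U$ be the set of their restrictions to $U$. Put

$$W(u)=W_{4d}(u),\qquad Y_\alpha=\bigcup_{a\in A_\alpha}W_{2d}(a)\setminus Z.$$

Two requests $\alpha,\alpha'$ are *twins* if

$$\Omega(\alpha)|_{W(u)}=\Omega(\alpha')|_{W(u)}\qquad\text{for every }u\in Y_\alpha\cap Y_{\alpha'}.$$

Requests whose domains are at distance greater than $4d$ are always twins, because then $Y_\alpha\cap Y_{\alpha'}=\emptyset$.

**Lemma 4.1.** *Suppose that $|W(u)|\le p$ for all $u\notin Z$, and let $\lambda:V(G)\setminus Z\to\{1,\dots,q\}$. The requests $\alpha$ for which $\lambda$ is injective on $Y_\alpha$ can be partitioned into at most $2^{q6^p}$ classes of pairwise twins.*

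*Proof.* Number the colors in each list with distinct numbers from $\{1,\dots,5\}$. For $u\notin Z$ and $\phi\in\Omega$, let $w(u,\phi)\in\{0,\dots,5\}^p$ list the numbers of the colors that $\phi$ gives to the vertices of $W(u)$, taken in increasing order and padded with zeros. For fixed $u$, this word determines $\phi|_{W(u)}$. Define the *type* of $\alpha$ to be

$$\{(\lambda(u),w(u,\phi)):u\in Y_\alpha,\ \phi\in\Omega(\alpha)\}.$$

There are at most $2^{q6^p}$ types.

Suppose that $\alpha$ and $\alpha'$ have the same type, and let $u\in Y_\alpha\cap Y_{\alpha'}$. In each of $Y_\alpha$ and $Y_{\alpha'}$, the only vertex with label $\lambda(u)$ is $u$. So the words paired with $\lambda(u)$ in the common type encode both $\Omega(\alpha)|_{W(u)}$ and $\Omega(\alpha')|_{W(u)}$. These sets are therefore equal. ∎

The next lemma is the main step.

**Lemma 4.2.** *Let $H\subseteq G$, and let $T$ be a set of pairwise twin requests with domains in $V(H)$. There are sets $P_{\alpha,a}\subseteq V(H)$, for $\alpha\in T$ and $a\in A_\alpha$, with the properties below. Here $P_\alpha=\bigcup_{a\in A_\alpha}P_{\alpha,a}$. If $P_{\alpha,a}\neq\emptyset$, then $U_{\alpha,a}$ denotes the set of vertices outside $P_{\alpha,a}$ that are adjacent to it in $H$. If $P_{\alpha,a}=\emptyset$, then $U_{\alpha,a}=\{a\}$.*

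1. *$P_\alpha$ is disjoint from $P_{\alpha'}\cup A_{\alpha'}$ for all $\alpha'\in T\setminus\{\alpha\}$.*
2. *If $|P_\alpha|\le d$, then every nonempty $P_{\alpha,a}$ contains $a$ and is connected in $H$. Any two of these sets are nested, or are disjoint with no edge of $H$ between them.*
3. *If $|P_\alpha|\le d$ and $U=U_{\alpha,a}$, then either $U\subseteq Z$, or $\Omega(\alpha)|_U=\Omega(\alpha')|_U$ for some $\alpha'\in T\setminus\{\alpha\}$.*

*Proof.* A *link* for $(\alpha,a)$ is a walk in $H$ of length at most $2d$, possibly of length zero, from $a$ to a vertex of $A_{\alpha'}$ for some $\alpha'\in T\setminus\{\alpha\}$. Let $m(\alpha,a)$ be the maximum, over all links for $(\alpha,a)$, of the least vertex of the link. Put $m(\alpha,a)=0$ if there is no link.

Write $H_{>m}$ for the subgraph of $H$ induced by the vertices greater than $m$. Let $P_{\alpha,a}$ be the ball of radius $d$ around $a$ in $H_{>m(\alpha,a)}$. This set is empty exactly when $m(\alpha,a)=a$.

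*(1)* If $P_{\alpha,a}$ met $A_{\alpha'}$, there would be a link for $(\alpha,a)$ with all vertices greater than $m(\alpha,a)$. This is impossible. Suppose next that $P_{\alpha,a}$ meets $P_{\alpha',a'}$. By symmetry assume $m(\alpha,a)\le m(\alpha',a')$. Joining $a$ to $a'$ through a common vertex of the two balls again gives a link for $(\alpha,a)$ with all vertices greater than $m(\alpha,a)$.

*(2)* A nonempty ball of radius $d$ with at most $d$ vertices has no vertex at distance exactly $d$ from its center, so it is a whole component. Thus every nonempty $P_{\alpha,a}$ is the vertex set of a component of $H_{>m(\alpha,a)}$. If $m(\alpha,a)\le m(\alpha,a')$, then $P_{\alpha,a'}$ is a connected set in that graph. It therefore lies either in $P_{\alpha,a}$ or in another component.

*(3)* Write $m=m(\alpha,a)$ and $P=P_{\alpha,a}$. Every $x\in U$ satisfies $x\le m$. If $P\ne\emptyset$, this holds because $P$ is a component of $H_{>m}$. If $P=\emptyset$, then $x=a=m$. So if $m\le|Z|$, we have $U\subseteq Z$.

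Otherwise $u:=m$ is a vertex outside $Z$. It is the least vertex of a link $Q$ from $a$ to some $a'\in A_{\alpha'}$ with $\alpha'\ne\alpha$. Since $Z$ is an initial segment, $Q$ avoids $Z$. Hence $u\in Y_\alpha\cap Y_{\alpha'}$.

We claim that $U\subseteq W(u)$. If $P=\emptyset$, then $U=\{u\}$. Otherwise let $x\in U$. Follow $Q$ from $u$ to $a$, and then go through $P$ to $x$. This walk has length at most $3d$. All its vertices, except possibly the last, are at least $u$, and $u\ge x$. So every vertex on it other than $x$ exceeds $x$ and lies outside $Z$. Thus $x\in W(u)$.

Since $\alpha$ and $\alpha'$ are twins, $\Omega(\alpha)|_{W(u)}=\Omega(\alpha')|_{W(u)}$. Restricting to $U$ proves (3). ∎

## 5. Proof of Theorem C(ii)–(iv)

Let $G$ and $L$ be as in Theorem C, and let $\Omega$ be the set of all $L$-colorings of $G$. Part (i) with $S=\emptyset$ shows that $\Omega\ne\emptyset$.

Fix $k\ge1$ and put $d=2\gamma k$. Apply Lemma 2.4 with $s=8d$, and then Lemma 3.1 with $r=4d$ and $z=0$. We obtain an order with $Z=\emptyset$ and $|W(u)|\le p$ for all $u$, where $p$ depends only on $k$.

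**Proposition 5.1.** *Every set $T$ of pairwise twin requests, each with a domain of size at most $k$, has a common extension to an $L$-coloring of $G$.*

*Proof.* We use induction on $|T|$. The case $T=\emptyset$ holds because $\Omega\ne\emptyset$, so let $T\neq\emptyset$.

Let $S$ be the union of the domains. By part (i), $S$ has a witness $H$ with

$$|V(H)|\le2\gamma k|T|=d|T|.$$

Apply Lemma 4.2. The sets $P_\alpha$ are pairwise disjoint, so some $\alpha\in T$ has $|P_\alpha|\le d$. Fix this $\alpha$, and write $P_a=P_{\alpha,a}$ and $U_a=U_{\alpha,a}$.

By induction, some $\phi\in\Omega$ extends every request in $T\setminus\{\alpha\}$. For each $a\in A_\alpha$ there is $\phi_a\in\Omega(\alpha)$ that agrees with $\phi$ on $U_a$. If $U_a=\emptyset$, any member of $\Omega(\alpha)$ will do. Otherwise this follows from Lemma 4.2(3), since $Z=\emptyset$ and $\phi\in\Omega(\alpha')$ for every $\alpha'\in T\setminus\{\alpha\}$.

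Choose $I\subseteq A_\alpha$ so that the sets $P_a$ with $a\in I$ are the inclusion-maximal nonempty sets among the $P_a$, each listed once. By Lemma 4.2(2), they are pairwise disjoint and no edge of $H$ joins two of them. Define $\phi^*$ on $V(H)$ to equal $\phi_a$ on $P_a$ for each $a\in I$, and to equal $\phi$ elsewhere.

For $a\in I$ we have $\phi^*=\phi_a$ on $P_a\cup U_a$, and this set contains both ends of every edge of $H$ that meets $P_a$. On the ends of all remaining edges, $\phi^*=\phi$. So $\phi^*$ is an $L$-coloring of $H$.

By Lemma 4.2(1), $\phi^*$ extends every request in $T\setminus\{\alpha\}$. To see that it extends $\alpha$, let $x\in A_\alpha$. If $x\in P_a$ for some $a\in I$, then $\phi^*(x)=\phi_a(x)=\alpha(x)$. Otherwise $P_x=\emptyset$ and $U_x=\{x\}$, so

$$\phi^*(x)=\phi(x)=\phi_x(x)=\alpha(x).$$

Since $H$ is a witness for $S$, the precoloring $\phi^*|_S$ extends to $G$. ∎

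**Proof of (ii) and (iii).** Take $k=1$. We first check that every pair $(v,c)$ is a request. By (i) and (2), the set $\{v\}$ has a witness with at most $2\gamma<\operatorname{ew}(G)$ vertices. This witness has no non-contractible cycle, so it has combinatorial genus zero by Lemma 2.1 and is planar. By Theorem 1.2, the pair $(v,c)$ extends to the witness, and hence to $G$.

The labeling from Lemma 3.1 is injective on $Y_\alpha$ for every pair $\alpha$. So Lemma 4.1 partitions the pairs into at most $N=2^{p6^p}$ classes of pairwise twins. By Proposition 5.1, each class has a common extension. This proves (iii).

Put $D=4d+1$. If $\psi$ is as in (ii), then any two of the pairs $(v,\psi(v))$ either lie in the same class or have their vertices at distance greater than $4d$. In both cases they are twins, so Proposition 5.1 proves (ii). ∎

**Proof of (iv).** Put $q=(kp)^2$, and choose $\lambda:V(G)\to\{1,\dots,q\}$ uniformly at random. Then choose uniformly at random one of the $2^{q6^p}$ classes of Lemma 4.1, allowing empty classes. By Proposition 5.1, the requests in that class with domains of size at most $k$ have a common extension. Output such an extension.

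Let $\alpha$ be an extendable precoloring of a nonempty set of at most $k$ vertices. Since $|Y_\alpha|\le kp$, the labeling is injective on $Y_\alpha$ with probability at least $1-\binom{kp}{2}/q\ge1/2$. Hence the output extends $\alpha$ with probability at least $\varepsilon_k:=2^{-1-q6^p}$. ∎

## 6. Proof of Theorem B

Let $\Omega$ be the set of $L$-colorings of $G$ that extend $\psi$. Put $z=g+|X|+1$ and $d=4\gamma$. By (1), Lemma 3.1 applies with $b=3$ and $r=4d$. It gives an order, an initial segment $Z$ with $|Z|\le z$, and a labeling, with $p$ an absolute constant. By Lemma 4.1, the single-vertex requests split into at most $2^{p6^p}$ classes of pairwise twins.

Call a set of requests *satisfiable* if some member of $\Omega$ extends all of them.

**Proposition 6.1.** *Every set $T$ of pairwise twin single-vertex requests can be partitioned into at most $2^{30}z$ satisfiable sets.*

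*Proof.* We use induction on $|T|$. If $|T|\le2^{30}z$, partition $T$ into singletons. So assume $|T|>2^{30}z$.

Let $S$ be the union of $X$ and the domains of the requests in $T$. By Theorem 1.1, $S$ has a witness $H$ with

$$|V(H)|\le\gamma(|T|+|X|+g)\le2\gamma|T|.$$

Apply Lemma 4.2, and write $U_\alpha$ for $U_{\alpha,a}$, where $A_\alpha=\{a\}$. Let $T'$ consist of those $\alpha\in T$ with $|P_\alpha|\le d$ and $P_\alpha\cap Z=\emptyset$. Since the sets $P_\alpha$ are disjoint,

$$|T'|\ge|T|/2-z>(2^{29}-1)z. \tag{3}$$

*Claim. There are $\alpha\in T'$ and $\alpha'\in T\setminus\{\alpha\}$ with $\Omega(\alpha)|_{U_\alpha}=\Omega(\alpha')|_{U_\alpha}$.*

Suppose not. By Lemma 4.2(3), $U_\alpha\subseteq Z$ for every $\alpha\in T'$. Domains of requests avoid $Z$, so each corresponding $P_\alpha$ is nonempty. Contract each of these connected sets to a vertex, and keep only the edges from the resulting vertices to $Z$, discarding parallel edges. We obtain a simple bipartite graph, embedded in the surface, with parts $T'$ and $Z$. In it, $\alpha$ has neighborhood $U_\alpha$.

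Let $t$ be the number of $\alpha\in T'$ with $|U_\alpha|\ge3$. Euler's formula for bipartite graphs gives $3t\le2(t+|Z|+g)$, so $t\le4z$.

The distinct two-element neighborhoods are the edges of a simple graph on $Z$ that embeds in the surface. So there are at most $3(|Z|+g)\le6z$ of them. There are at most $|Z|+1\le2z$ distinct neighborhoods of size at most one.

A set $U$ with $|U|\le2$ has at most $25$ precolorings, so $\Omega(\alpha)|_U$ takes at most $2^{25}$ values. By our supposition, $U$ is therefore the neighborhood of at most $2^{25}$ members of $T'$. Hence

$$|T'|\le4z+2^{25}\cdot8z,$$

contrary to (3). This proves the claim.

Take $\alpha$ and $\alpha'$ as in the claim. By induction, partition $T\setminus\{\alpha\}$ into at most $2^{30}z$ satisfiable sets. Let $T_0$ be the part containing $\alpha'$, and let $\phi\in\Omega$ extend all members of $T_0$. By the claim, some $\phi'\in\Omega(\alpha)$ agrees with $\phi$ on $U_\alpha$.

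Color $P_\alpha$ by $\phi'$ and the rest of $H$ by $\phi$. The result is an $L$-coloring of $H$ with three properties:

- It extends $\psi$, because both $\phi$ and $\phi'$ do.
- It extends every member of $T_0$, by Lemma 4.2(1).
- It extends $\alpha$, because it equals $\phi'$ on $P_\alpha\cup U_\alpha\supseteq A_\alpha$.

Since $H$ is a witness for $S$, the set $T_0\cup\{\alpha\}$ is satisfiable. Adding $\alpha$ to $T_0$ completes the induction. ∎

To prove Theorem B, apply Proposition 6.1 to each class and take one coloring for each resulting satisfiable set. This covers every pair $(v,c)$ with $v\notin Z$ that extends to a member of $\Omega$. There are at most $5z$ pairs with $v\in Z$, and we take one further coloring for each of them that extends to a member of $\Omega$. The theorem follows with $K=2^{30+p6^p}+5$. ∎

**Sharpness.** Take a path $s_0s_1\dots s_m$, and suppose for the moment that $s_i$ may use only the colors $i$ and $i+1$. For $1\le i\le m$, add a vertex $x_i$ adjacent to $s_{i-1}$ and $s_i$, with a list of size five containing $i$.

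Giving $x_i$ the color $i$ forces $s_j$ to have color $j$ for $j<i$ and color $j+1$ for $j\ge i$. This coloring extends to the remaining vertices $x_j$. So each of the $m$ pairs $(x_i,i)$ occurs in some coloring, but no coloring contains two of them.

Now set $L(s_i)=\{i,i+1,-1,-2,-3\}$. We can exclude the three negative colors in either of two ways.

- Attach to each $s_i$ three leaves precolored $-1,-2,-3$. The graph is planar and $|X|=3(m+1)$.
- Join each $s_i$ to all vertices of its own copy of $K_5$, all of whose lists are $\{-1,\dots,-5\}$. Then $X=\emptyset$. The Euler genus is at most $m+1$, because $K_6$ embeds in the projective plane.

In both cases at least $m$ colorings are needed. So the bound in Theorem B is optimal up to a constant factor in each of $g$ and $|X|$.
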